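\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Quantum Mechanics as Geodesic Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Walton, McNamara, and Toffoli conjectured that if probability is a function of distance and mixtures have a finite description, then physics is quantum mechanical. We disprove the conjecture and prove a corrected form that assumes no symmetry. If the distance is geodesic and the pure states form a smooth closed manifold, then that manifold is a round sphere or a standard projective space. A complete measurement with $N\ge3$ outcomes then forces the Born rule, and $2(N-1)$ degrees of freedom force the complex numbers.
\end{abstract}

\maketitle

\section{Introduction}

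How much of quantum mechanics follows from asking that a mixed state have a finite description? Must the symmetry of the pure states be assumed, or can it be derived? Walton, McNamara, and Toffoli gave the first question a definite form~\cite{wmt}. In their account of time passage, a preparation and a measurement are two points of a metric space, and the probability of an outcome depends only on the distance between them. They conjectured that every distance function for which ``mixtures have state'' (MHS) reproduces quantum mechanics. They also proposed that a derivation should start from the $2(N-1)$ degrees of freedom of a pure $N$-state system.

The conjecture is false as stated, and we give two kinds of counterexample. Our main work is to show how much of it survives. Suppose that distance is measured along shortest paths, and that the pure states form a smooth closed manifold inside the space of mixtures. We do not suppose that the distance is Riemannian, or that it has a single nontrivial isometry. We prove that MHS alone makes the pure states a compact symmetric space of rank one, and we list all the possible probability laws.

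For two-state systems, the conjecture is therefore right about the Bloch sphere and wrong about the probability law. For $N\ge3$, the proposed count of degrees of freedom singles out complex quantum mechanics, including the Born rule and the unitary symmetry. No postulate about dynamics or composite systems is used.

\section{Other work linking distance and probability}

Lucien Hardy's reconstruction~\cite{hardy} was the reason offered for believing the conjecture. One of his axioms is that any two pure states are connected by a continuous reversible transformation. Howard Barnum and Joachim Hilgert reach the real, complex, quaternionic, and exceptional state spaces from single-system postulates~\cite{bh}, one of which is that symmetries act transitively on lists of distinguishable states. A recent reconstruction by Zhou keeps that postulate~\cite{zhou}. Zilly starts from a two-point function, as we do, and obtains symmetries from an axiom restricting how the space may be extended~\cite{zilly}. We have no counterpart to these axioms. Our use of a symmetric transition probability and of complete measurements goes back to Bogdan Mielnik~\cite{mielnik}.

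The closest physical work is that of Thomas Galley and Llu\'is Masanes. They classify the alternatives to the Born rule whose mixed states have finitely many parameters, first for quantum pure states with unitary dynamics~\cite{gm17}, and then for transitive group actions, including those on the two-point homogeneous spaces~\cite{gm21}. Once the geometry is known, the polynomial laws we find are theirs, and our first counterexample is one of their laws placed on the unit square. They take the symmetry group as given. We derive it from the finiteness condition.

On the geometric side, we rely on the following result.

\medskip
\noindent\textbf{Blaschke theorem.} \emph{A closed connected Riemannian manifold of positive dimension whose injectivity radius equals its diameter is, up to scale, a round sphere, a standard real, complex, or quaternionic projective space, or the Cayley plane.}
\medskip

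\noindent For surfaces this is due to Green~\cite{green}, and for manifolds homeomorphic to spheres it is due to Berger, Kazdan, Weinstein, and Yang~\cite{besse,mckay}. The general case is proved in a 2026 preprint~\cite{blaschke}. The Riemannian hypothesis is essential. Measuring the distance between two points of $S^2$ by the weighted measure of the great circles that separate them gives many non-Riemannian distances in which every geodesic minimizes up to the diameter~\cite{pogorelov}. The central step of this paper is to show that MHS excludes every non-Riemannian distance.

Two further ideas have precedents. Sakamoto obtained the condition on the injectivity radius for helical embeddings~\cite{sakamoto}, which in our terms have a Riemannian distance and a positive semidefinite transition probability. Yu and You showed that a non-Riemannian Einstein metric given by a root of a polynomial is Ricci flat, by comparing rational and irrational functions of direction~\cite{yy}. Lemma~\ref{quadratic} makes a comparison of the same kind at every order of the distance function.

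\section{Preparations, tests, and mixtures}

A \emph{model} is a compact metric space $(X,D)$, scaled to have diameter $\pi$, together with a continuous, strictly decreasing law $f:[0,\pi]\to[0,1]$ with $f(0)=1$. The probability that the preparation $x$ passes the test $y$ is
\begin{equation}
K(x,y)=f(D(x,y)).
\end{equation}
A \emph{complete measurement} with $N\ge2$ outcomes is a list $x_1,\dots,x_N$ such that $\sum_iK(z,x_i)=1$ for every $z$.

The model satisfies MHS if finitely many tests $y_1,\dots,y_l$ determine the probability of every test on every finite mixture of preparations. Write $K_y=K(\cdot,y)$, and let $V$ be the linear span of these functions. Then MHS holds exactly when $V$ is finite dimensional. Indeed, if $V$ is finite dimensional, we take the $K_{y_i}$ to be a basis. Conversely, a finitely supported signed measure that annihilates $1,K_{y_1},\dots,K_{y_l}$ is a multiple of the difference of two mixtures that agree on the tests $y_i$. By MHS it annihilates every $K_y$, so $K_y$ lies in the span of those $l+1$ functions.

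We call $\dim V$ the \emph{rank}. It is the largest rank of a table of probabilities $K(x_i,y_j)$, so it does not depend on how the apparatus is calibrated. A qubit has rank four.

The rule $B(K_x,K_y)=K(x,y)$ defines a symmetric bilinear form on $V$. It is well defined and nondegenerate because $B(u,K_x)=u(x)$, but it need not be positive. The map $x\mapsto K_x$ is continuous and injective. We use it to regard $X$ as a subset of $V$, so that
\begin{equation}
B(x,y)=f(D(x,y)).
\end{equation}
The mixed states are the convex hull of $X$.

A \emph{segment} is an isometric map of an interval into $X$. The model is \emph{geodesic} if any two points are joined by a segment. A model with MHS is \emph{smooth} if $X$ is a $C^\infty$ submanifold of $V$ without boundary. This says that probabilities vary smoothly with the settings and that no small change of setting is invisible to first order. Smoothness is automatic for Riemannian and Finsler distances on closed manifolds (Lemma~\ref{automatic}).

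\section{Testing a distance function}

Ref.~\cite{wmt} begins with the unit square of coin biases $(p_s,p_o)$ and the function
\[
\mathrm{CS}=\frac{p_sp_o}{p_sp_o+(1-p_s)(1-p_o)}.
\]
Each contour of $\mathrm{CS}$ must lie at a fixed distance from $(1,1)$, and $f$ converts that distance into the value of $\mathrm{CS}$. The qubit is obtained by mapping the square to the round sphere, with longitude $2\pi(p_s-\frac12)$ and with colatitude $\theta$ given by $\cos^2(\theta/2)=\mathrm{CS}$. As there, we take the sphere itself to be the space of pure states.

\emph{Changing the law.} Define the colatitude instead by $f(\theta)=\mathrm{CS}$, where
\begin{equation}
f(\theta)=\tfrac12+\tfrac14(\cos\theta+\cos^3\theta).\label{cubic}
\end{equation}
This law decreases from $1$ to $0$, the contours are still circles of latitude, and antipodal tests form complete measurements. In Legendre polynomials of $\cos\theta$, it is $\frac12+\frac25\mathsf P_1+\frac1{10}\mathsf P_3$. By the addition theorem for spherical harmonics, the rank is $1+3+7=11$. The model satisfies MHS and is not a qubit.

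\emph{Changing the geometry.} Now keep the original map to $S^2$ and the law $\cos^2(t/2)$. Write $x=(x_0,x_\perp)$, with $x_0$ the polar coordinate. Let $\alpha:S^2\to[0,1]$ be any smooth even function that vanishes near the poles but not everywhere, and put
\begin{align*}
\psi(x)&=\big(x_0,\ x_\perp\cos\alpha(x),\ x_\perp\sin\alpha(x)\big)\in S^4,\\
D(x,y)&=\arccos\big(\psi(x)\cdot\psi(y)\big).
\end{align*}
The map $\psi$ is an odd smooth embedding. Hence $D$ is a metric and antipodal tests form complete measurements. Distance from the north pole is still colatitude.

Since $K=\frac12(1+\psi(x)\cdot\psi(y))$, the rank is the dimension of the span of the vectors $(1,\psi(x))$, which is five or six. This model is not even homogeneous. Every nonempty open set spans at least four dimensions, and a small polar cap spans exactly four. If every point had such a neighborhood, the local span would be constant and the rank would be four. These models therefore lie outside the classifications of Refs.~\cite{gm17,gm21}.

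Either example refutes the conjecture. The second shows that smoothness without geodesics does not fix the geometry. Geodesics without smoothness do not fix it either. The square with the $\ell^4$ distance, scaled to diameter $\pi$, satisfies MHS with $f(t)=1-(t/\pi)^4$. So does the graph made of three arcs of length $\pi$ between two poles, with $f(t)=\cos^2(t/2)$. There $\cos D=\cos s\cos t\pm\sin s\sin t$, where $s,t$ are distances from one pole and the sign records whether the points share an arc.

With both conditions, we have the following results.

\begin{theorem}\label{rigid}
In a smooth geodesic model with MHS, $D$ is the distance of a smooth Riemannian metric whose injectivity radius equals its diameter, and $f(t)=g(\cos^2(t/2))$ for a polynomial $g$.
\end{theorem}

\begin{theorem}\label{list}
The smooth geodesic models with MHS are exactly the following. The space is $S^n$ with $n\ge1$, one of $\mathbb RP^m,\mathbb CP^m,\mathbb HP^m$ with $m\ge2$, or $\mathbb OP^2$, with its standard metric of diameter $\pi$. The law is $g(\cos^2(t/2))$, where the polynomial $g$ is strictly increasing on $[0,1]$, $g(0)\ge0$, and $g(1)=1$.
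\end{theorem}

\begin{theorem}\label{born}
Suppose that a smooth geodesic model with MHS has a complete measurement with $N$ outcomes, and that $\dim X=2(N-1)$.

(i) If $N\ge3$, then $X=\mathbb CP^{N-1}$ and $K(\phi,\psi)=|\langle\phi|\psi\rangle|^2$.

(ii) If $N=2$, then $X$ is the round two-sphere and $f(t)-\frac12$ is an odd polynomial in $\cos t$. Either the model is the qubit, or its mixed states need at least ten parameters.
\end{theorem}

Theorem~\ref{rigid} does not use the Blaschke theorem. For surfaces and spheres, and in particular for the two-state setting of the conjecture, the other two theorems use only its classical cases. Their remaining cases depend on Ref.~\cite{blaschke}.

\section{A link between mixtures and geodesics}

We first determine the form of the law, and then the form of the distance at short range. The first step is a version of Levi-Civita's functional equation~\cite{lc}. An \emph{exponential polynomial} is a finite linear combination of functions $t^je^{\lambda t}$ with $\lambda\in\mathbb C$.

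\begin{lemma}\label{entire}
In a geodesic model with MHS, the function $f(|t|)$ on $[-\pi,\pi]$ is the restriction of an even exponential polynomial $F$.
\end{lemma}

\begin{proof}
Take a segment $\gamma:[0,\pi]\to X$. For $t\in[0,\pi]$, the functions $F_t(s)=f(|s-t|)=K(\gamma(s),\gamma(t))$ on $[0,\pi]$ lie in a finite-dimensional space. So does the space $W$ of functions $\int F_t\,\varphi(t)\,dt$ with $\varphi\in C_c^\infty(0,\pi)$.

The elements of $W$ are smooth, and differentiation in $s$ replaces $\varphi$ by $\varphi'$. Hence they all solve one linear differential equation with constant coefficients, and are exponential polynomials. Since $W$ is closed under uniform limits, it contains every $F_t$. Thus $f(|\cdot|)$ is an exponential polynomial on each interval $[-t,\pi-t]$. These intervals overlap, so the expressions agree, and the result is even by the identity theorem.
\end{proof}

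In particular, $F$ is entire, and for some $c>0$ and some integer $k\ge1$,
\begin{equation}
F(t)=1-ct^{2k}+O(t^{2k+2}).\label{order}
\end{equation}
The case $k>1$ does occur, as the $\ell^4$ square shows.

\begin{lemma}\label{automatic}
Let $D$ be the distance of a smooth Riemannian metric, or of a smooth strongly convex reversible Finsler metric, on a closed connected manifold. Then MHS implies that the model is smooth.
\end{lemma}

\begin{proof}
Fix $y$. The points $z\ne y$ outside the cut locus of $y$ are dense, so the corresponding $K_z$ span $V$. Each of them is smooth near $y$, by Lemma~\ref{entire}. Hence $x\mapsto K_x$ is smooth. Given a unit vector $w$ at $y$, choose a nearby $z$ on the geodesic in direction $w$, with $F'(D(y,z))\neq0$. Then $dK_z(w)\ne0$. So $x\mapsto K_x$ is an injective immersion of a closed manifold.
\end{proof}

From now on the model is smooth and geodesic and satisfies MHS. We write $a+w$ for addition in a chart of $X$. Coordinate distance is locally comparable to a fixed Euclidean norm $|\cdot|$ on $V$. The symbol $\asymp$ means that a ratio is bounded above and below by positive constants.

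\begin{lemma}\label{finsler}
There is a smooth function $P$ on $TX$ whose restriction $P_a$ to each tangent space is a homogeneous polynomial of degree $2k$, such that $L_a=P_a^{1/2k}$ is a norm and, locally uniformly in $a$,
\begin{equation}
D(a,a+w)=L_a(w)+O(|w|^2).\label{local}
\end{equation}
\end{lemma}

\begin{proof}
Finitely many of the functions $B(\cdot,z)$ are linear coordinates on $V$. On $X$ they equal $F(D(\cdot,z))$, which is Lipschitz with respect to $D$. Therefore
\begin{equation}
|x-y|\le C\,D(x,y).\label{lip}
\end{equation}

Call $e\in V$ a \emph{velocity} of a segment $\gamma$ starting at $a$ if it is a limit point of $(\gamma(t)-a)/t$ as $t\downarrow0$. By (\ref{lip}), every segment has a velocity, and the set $E_a$ of all velocities at $a$ is bounded. The distance to $z$ changes at rate at most one along any segment, and at rate exactly one along a segment toward $z$. Hence
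\[
\sup_{e\in E_a}|B(e,z)|=|F'(D(a,z))|\qquad(z\in X).
\]
Choose $e_1,\dots,e_l\in E_a$ forming a basis of the span of $E_a$. Since $E_a$ is bounded,
\[
\sum_iB(e_i,z)^2\asymp F'(D(a,z))^2 .
\]

Now put $z=a+\eps w$ with $w\neq0$, and let $\delta(\eps)=D(a,z)$. By (\ref{order}), as $\eps\to0$,
\[
1-K(a,z)\asymp\delta^{2k},\qquad \sum_iB(e_i,z)^2\asymp\delta^{4k-2}.
\]
Both left sides are smooth, nonnegative functions of $\eps$. By (\ref{lip}) they vanish to finite orders, say $\mu$ and $2\nu$, with $\mu,\nu$ integers. Dividing $\delta^{2k}\asymp|\eps|^\mu$ by $\delta^{2k-1}\asymp|\eps|^\nu$ gives $\delta\asymp|\eps|^{\mu-\nu}$. The integer $\mu-\nu$ is positive because $\delta\to0$, and it is at most one by (\ref{lip}). So it equals one, and $\mu=2k$.

This holds for every $a$ and every $w\ne0$. Taylor's theorem now gives, locally uniformly,
\begin{equation}
1-K(a,a+w)=cP_a(w)+O(|w|^{2k+1}),\label{taylor}
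\end{equation}
where $P$ is smooth and $P_a(w)>0$ for $w\ne0$. Combining this with (\ref{order}) gives (\ref{local}), which also shows that $L$ does not depend on the chart. The triangle inequality for $a$, $a+\eps w$, and $a+\eps(w+w')$ gives, as $\eps\to0$, the triangle inequality for $L_a$.
\end{proof}

We record three consequences. Here $L^*$ is the dual norm, and $dL_a$ and $dP_a$ are derivatives in the tangent variable.

First, every velocity $e$ is a tangent vector with $L(e)=1$. Suppose that $r=D(z,\cdot)$ is differentiable at $y\neq z$, and let $e$ be a velocity of a segment from $y$ to $z$. Then $|dr|\le L_y$ and $dr(e)=-1$, so
\begin{equation}
L_y^*(dr)=1,\qquad -dr=dL_y(e).\label{eikonal}
\end{equation}

Second, the function
\begin{equation}
(\eps,w)\mapsto D(a,a+\eps w)/\eps\label{polar}
\end{equation}
is smooth for $w\ne0$ and small $\eps\ge0$, with value $L_a(w)$ at $\eps=0$. To see this, write $1-F=c\eta^{2k}$, where $\eta$ is analytic, $\eta(0)=0$, and $\eta'(0)=1$. By (\ref{taylor}), $\eta(D(a,a+\eps w))$ is $\eps$ times a smooth positive function, and we may apply $\eta^{-1}$.

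Third, call $w\neq0$ \emph{regular} if the Hessian of $P_a$ at $w$ is nonsingular. Regular vectors form an open set. They exist at every $a$ by Sard's theorem, since $dP_a$ maps onto the cotangent space. Let $\mathcal U$ be the open set of nonzero covectors near which $L^*$ is smooth on $T^*X$. It is invariant under nonzero scaling. We have
\begin{equation}
L_a^*(dP_a(w))=2kL_a(w)^{2k-1},\label{dual}
\end{equation}
and $(a,w)\mapsto(a,dP_a(w))$ is a local diffeomorphism at regular vectors. Hence $dL_a(w)\in\mathcal U$ whenever $w$ is regular.

\section{Extending the link to the diameter}

The norm $L$ might still resemble the $\ell^4$ norm. To exclude this we need global information about the law, which we obtain by following a segment as far as it will go.

\begin{lemma}\label{extend}
Every segment can be prolonged to a segment of length $\pi$.
\end{lemma}

\begin{proof}
Fix $z$, put $r=D(z,\cdot)$, and let $t_0=r(y)>0$. Write
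\[
F(t)-F(t_0)=b(t-t_0)^j+O(|t-t_0|^{j+1}),\qquad b\ne0.
\]
By (\ref{local}), $r$ is Lipschitz in a chart. So the smooth function $K(z,y+w)-F(t_0)$ is $O(|w|^j)$. Its Taylor term $Q$ of degree $j$ satisfies
\begin{equation}
Q(w)=b\,\big(r(y+w)-t_0\big)^j+O(|w|^{j+1}).\label{Q}
\end{equation}
Following a segment from $y$ to $z$ with velocity $e$ gives $Q(e)=(-1)^jb$, and hence $Q(-e)=b$. If $j$ is odd, (\ref{Q}) yields
\begin{equation}
r(y-\eps e)=t_0+\eps+o(\eps)\qquad(\eps\downarrow0).\label{ascend}
\end{equation}
This is impossible when $t_0=\pi$, so $j$ is even in that case. When $t_0<\pi$, the order $j$ is odd because $f$ is strictly decreasing, so (\ref{ascend}) holds.

Given a segment from $z$ to $y$ of length $t_0<\pi$, let $M(s)$ be the maximum of $r$ on the closed ball of radius $s$ about $y$. The function $M$ is nondecreasing, and it is $1$-Lipschitz because $X$ is geodesic. Where $M(s)<\pi$, apply (\ref{ascend}) and (\ref{local}) at a maximizing point. They show that the upper right derivative of $M$ is at least one. Therefore $M(\pi-t_0)=\pi$, and some $x$ has $D(z,x)=\pi$ and $D(y,x)\le\pi-t_0$. Appending a segment from $y$ to $x$ gives the prolongation.
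\end{proof}

\begin{lemma}\label{periodic}
$F$ has period $2\pi$.
\end{lemma}

\begin{proof}
Since $F$ is even, it suffices to prove that $F(\pi+\tau)$ is even in $\tau$.

We first choose a suitable pair of points at distance $\pi$. Take a regular vector $w_0$ at a point $a$. By the smoothness of (\ref{polar}), the differential of $D(a,\cdot)$ at $y=a+\eps w_0$ tends to $dL_a(w_0)$ as $\eps\downarrow0$. Fix $y$ for which this differential lies in $\mathcal U$. Prolong a segment from $y$ to $a$ until it reaches a point $z$ with $D(y,z)=\pi$, and let $e$ be a velocity at $y$. By (\ref{eikonal}), $dL_y(e)\in\mathcal U$.

Use the notation of the previous proof, with $t_0=\pi$ and $j$ even. Write $F(\pi+\tau)=F(\pi)+b\,h(\tau)^j$, where $h$ is analytic near zero, $h(0)=0$, and $h'(0)=1$. Since $Q(e)=b$, there is a smooth positive function $G$ near $(\eps,w)=(0,e)$, defined for both signs of $\eps$, such that
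\[
K(z,y+\eps w)=F(\pi)+b\,\eps^jG(\eps,w)^j .
\]
By (\ref{Q}) and (\ref{local}), $G(0,w)\le L_y(w)$, with equality at $w=e$. So the smooth family of covectors $q(\eps)=d_wG(\eps,e)$ has $q(0)=dL_y(e)\in\mathcal U$. It follows that
\[
\Lambda(\eps)=L^*_{y+\eps e}\big(q(\eps)\big)
\]
is smooth near $\eps=0$.

On the other hand, $r\le\pi$ everywhere, so
\[
h\big(r(y+\eps w)-\pi\big)=-|\eps|\,G(\eps,w).
\]
For $\eps\ne0$ this shows that $r$ is smooth near $y+\eps e$. Differentiating in $w$ and using $L^*(dr)=1$, we find
\[
\Lambda(\eps)=\chi\big(-|S(\eps)|\big),
\]
where $\chi=h'\circ h^{-1}$ and $S(\eps)=\eps G(\eps,e)$.

The map $S$ is a local diffeomorphism at zero, so $\chi(-|s|)$ is smooth at $s=0$. All odd Taylor coefficients of $\chi$ must then vanish, and the analytic function $\chi$ is even. Both $h(\tau)$ and $-h(-\tau)$ now solve $u'=\chi(u)$ with $u(0)=0$. Thus $h$ is odd and $h^j$ is even.
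\end{proof}

\section{Forcing the geometry}

We now show that a non-Euclidean norm would give $F$ a second period, in a nonreal direction.

\begin{lemma}\label{quadratic}
At every point $a$, the function $L_a^2$ is a quadratic form.
\end{lemma}

\begin{proof}
Use a chart centered at $a$, put $r=D(a,\cdot)$, and let $\Omega$ be a small ball of regular vectors at $a$. Call a function on $\Omega$ \emph{rational} if it agrees there with a rational function of $w$. Define
\[
U(\eps,w)=\big(r(\eps w)/\eps\big)^{2k}.
\]
By (\ref{polar}), $U$ is smooth for small $\eps\ge0$, and $U(0,w)=P_0(w)$. Its Taylor coefficient $U_i(w)$ of order $i$ in $\eps$ is homogeneous of degree $2k+i$. We first prove that every $U_i$ is rational.

For $w\in\Omega$, the implicit function theorem gives a smooth $\xi(\eps,w)$, with $\xi(0,w)=w$, that solves the first of the equations
\begin{equation}
dP_{\eps w}(\xi)=d_wU,\qquad P_{\eps w}(\xi)=U.\label{hj}
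\end{equation}
The second follows by taking dual norms in the first, using (\ref{dual}), (\ref{eikonal}), and $d_wU=2k(r/\eps)^{2k-1}dr$.

Let $\xi_i$ be the Taylor coefficients of $\xi$, and let $H$ be the Hessian of $P_0$ at $w$. For $i\ge1$, the coefficients of $\eps^i$ in (\ref{hj}) are
\begin{equation}
H\xi_i+R_i=dU_i,\qquad dP_0(w)\cdot\xi_i+R_i'=U_i,\label{recursion}
\end{equation}
where $R_i$ and $R_i'$ are polynomials in $w,\xi_1,\dots,\xi_{i-1}$. Euler's identity gives $Hw=(2k-1)\,dP_0(w)$ and $dU_i\cdot w=(2k+i)U_i$. Pairing the first equation with $w$ and substituting the second, we obtain
\[
(i+1)\,U_i=R_i\cdot w-(2k-1)R_i' .
\]
If $\xi_1,\dots,\xi_{i-1}$ are rational, then so is $U_i$, and so is $\xi_i=H^{-1}(dU_i-R_i)$. The claim follows by induction.

The integers $j$ for which $L_0^{2j}$ is rational form a group containing $k$. Let $m\geq1$ be its generator. Writing $F(t)=\sum_jF_jt^{2j}$, we have
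\begin{equation}
K(a,\eps w)=\sum_jF_j\,\eps^{2j}L_0(w)^{2j}\,(U/P_0)^{j/k}.\label{series}
\end{equation}
Each factor $(U/P_0)^{j/k}$ has constant term one and rational Taylor coefficients in $\eps$. The left side has polynomial Taylor coefficients, because $K$ is smooth.

Suppose that $F_j\ne0$ for some $j$ not divisible by $m$, and take the least such $j$. The coefficient of $\eps^{2j}$ on the right of (\ref{series}) is $F_jL_0^{2j}$ plus a rational function. Then $L_0^{2j}$ is rational, which is a contradiction. Hence $F$ is a power series in $t^{2m}$, and
\[
F(\zeta t)=F(t),\qquad \zeta=e^{i\pi/m}.
\]
If $m\ge2$, then $\zeta$ is not real. By Lemma~\ref{periodic}, the entire function $F$ has the two independent periods $2\pi$ and $2\pi\zeta$. Liouville's theorem would make it constant. Therefore $m=1$.

So $L_0^2$ agrees on $\Omega$ with a rational function whose $k$th power is $P_0$. By unique factorization this function is a polynomial, homogeneous of degree two. It is positive on $\Omega$ and vanishes only at the origin, so it equals $L_0^2$ everywhere.
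\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
The function $L^2=P^{1/k}$ is smooth away from the zero section and is quadratic on each tangent space. It is therefore a smooth Riemannian metric. By (\ref{local}), the ratio of its distance to $D$ tends to one uniformly near the diagonal. Both distances are geodesic, so they coincide.

A short initial piece of any Riemannian geodesic is a segment. By Lemma~\ref{extend} it prolongs to a segment of length $\pi$, which must be the same geodesic. Thus every geodesic minimizes for length $\pi$, and the injectivity radius equals the diameter.

Finally, an even exponential polynomial of period $2\pi$ is a polynomial in $\cos t=2\cos^2(t/2)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{list}]
Theorem~\ref{rigid} and the Blaschke theorem show that every such model is on the list. For the converse, $\cos^2(D/2)$ equals $(1+x\cdot y)/2$ on a sphere. On a projective space it equals $\tr(xy)$, where points are represented by rank-one Hermitian projectors and the Jordan product is used in the octonionic case~\cite{fk}. Any polynomial in these functions has finite rank, so MHS holds. Smoothness follows from Lemma~\ref{automatic}.
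\end{proof}

\section{Complete measurements}

Once the geometry is known, one complete measurement is enough to constrain the law. The argument is the elementary additivity step familiar from Gleason's theorem~\cite{gleason}.

\begin{proof}[Proof of Theorem~\ref{born}]
Setting $z=x_j$ in $\sum_iK(z,x_i)=1$ gives $K(x_i,x_j)=0$ for $i\ne j$. Since $f$ is nonnegative and strictly decreasing, $g(0)=f(\pi)=0$ and $D(x_i,x_j)=\pi$. On a sphere this requires $N=2$.

On $\mathbb FP^m$ with $m\ge2$, the $x_i$ are mutually orthogonal projectors. There must be $m+1$ of them, since otherwise some state would be orthogonal to them all and would fail every test in the list. So $N=m+1\ge3$. Up to an isometry, the $x_i$ are the diagonal rank-one projectors~\cite{fk}. As $z$ ranges over the real superpositions, the numbers $p_i=\tr(x_iz)$ range over all probability vectors, and $\sum_ig(p_i)=1$. Comparing $(p,q,1-p-q,0,\dots)$ with $(p+q,0,1-p-q,0,\dots)$ gives
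\[
g(p)+g(q)=g(p+q)\qquad(p,q\ge0,\ p+q\le1).
\]
Hence $g(p)=p$, which is the Born rule. The dimension of $X$ is $(N-1)\dim_{\mathbb R}\mathbb F$, and this equals $2(N-1)$ only for $\mathbb F=\mathbb C$. This proves (i).

For $N=2$, the space is the round two-sphere and $x_1,x_2$ are antipodal, so $f(t)+f(\pi-t)=1$. Therefore
\[
f(t)=\tfrac12+\sum_{l\ \mathrm{odd}}\beta_l\,\mathsf P_l(\cos t),
\]
and the sum is finite. The coefficient $\beta_1$ is positive because $f$ is decreasing. The rank is $1+\sum_{\beta_l\ne0}(2l+1)$. Mixed states need one parameter fewer than the rank, since the constant function lies in $V$.

If $\beta_1$ is the only nonzero coefficient, then $f(0)=1$ gives $f(t)=\cos^2(t/2)$. Otherwise mixed states need at least $3+7=10$ parameters. The law (\ref{cubic}) attains this bound.
\end{proof}

The dimension count was used only to select the field. Without it, the same proof shows that $N\ge3$ gives real, complex, or quaternionic quantum mechanics, or the octonionic three-state system, always with the Born rule. It also follows that the two-state alternatives disappear if a single law $f$ must serve for both two-state and three-state systems.

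\section{Conclusion}

MHS does not force quantum mechanics for an arbitrary distance function, even on the original unit square. For smooth geodesic models, however, it forces the symmetry that reconstructions usually postulate. It makes the probability law an entire function, the long-range geometry makes that function periodic, and these two facts together leave room only for a Riemannian distance.

For $N\ge3$, the route proposed in Ref.~\cite{wmt} can then be completed. Geodesic distance, smoothness, MHS, one complete measurement, and $2(N-1)$ degrees of freedom yield the quantum pure states and the Born rule. The density matrices and their $N^2-1$ parameters are consequences. These conclusions concern single systems, and they are independent of the interpretation in terms of time passage.

\section{Future directions}

We do not know whether smoothness can be weakened to the requirement that $X$ be a closed topological manifold. A proof would have to deal with a rich class of singular models. Besides the graph of three arcs, the spherical suspension of any model in Theorem~\ref{list} is geodesic and satisfies MHS with the law $\cos^2(t/2)$, since $\cos D=\cos s\cos t+\sin s\sin t\cos D'$, where $D'$ is the distance in the original model.

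It would also be useful to have a stable form of Theorem~\ref{list}. An experiment can show only that a table of probabilities is close to one of low rank, and one would like to conclude that the pure states are close to one of the spaces on the list.

\end{document}
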